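\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=.8]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Universal dynamics for parabolic PDEs on an interval]{Universal attracting dynamics for one-dimensional parabolic PDEs of Kuramoto--Sivashinsky type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kuramoto--Sivashinsky equation on an interval, driven by a time-independent force, contains every robust finite-dimensional dynamics. Given a smooth flow on a closed manifold, there is an open set of forces for which the equation has an exponentially attracting invariant copy of the manifold, carrying an arbitrarily small perturbation of the flow. The interval, the coefficients, the nonlinearity and the boundary conditions are fixed in advance. The result holds for the analogous equations of every order $2m\geq4$, with periodic, Dirichlet, Navier or Neumann conditions, and it is false at order two. In particular, polynomial forces produce Lorenz attractors, all hyperbolic attractors, and steady states with any prescribed Morse indices. The proof does not use a computer.
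\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of the scalar parabolic equations
\begin{equation}\label{eq:pde}
\pa_t v=(-1)^{m+1}\pa_x^{2m}v+\sum_{j=1}^{2m-1}c_j\,\pa_x^jv-\alpha\,v\,\pa_xv+\psi(x),\qquad x\in(-1,1),
\end{equation}
where $\alpha\neq0$ and the $c_j$ are real constants. They include the Kuramoto--Sivashinsky equation, its dispersive version, and the hyperviscous Burgers equations. We call the following boundary conditions \emph{admissible}.
\begin{itemize}
\item Periodic conditions. In that case $v$ and $\psi$ are taken with zero mean.
\item At each endpoint, $m$ real conditions $\pa_x^{j_i}v+\sum_{j<j_i}\beta_{j,i}\pa_x^jv=0$, whose orders $0\le j_1<\dots<j_m\le 2m-1$ form an arithmetic progression of step $1$ or $2$. The two endpoints may carry different conditions.
\end{itemize}
The second family contains the Dirichlet, Navier and Neumann conditions and their Robin variants. For $m=2$, it contains all separated conditions except those with orders $(0,3)$ at an endpoint.

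For $m=1$, the dynamics of such equations is organized by their equilibria. With separated boundary conditions every bounded solution converges \cite{Zel,Mat}, and for dissipative equations with hyperbolic equilibria the connecting orbits can be read off from the stationary problem \cite{FR}. On the circle, a Poincar\'e--Bendixson theorem holds \cite{FMP}.

For $m\geq2$, much of the detailed information comes from computer-assisted proofs. Steady states of the Kuramoto--Sivashinsky equation were validated in \cite{ZM,AK}. Breden, Cadiot and Zurek \cite{BCZ} recently gave a method that validates steady states and their Morse indices for equations of any order $2m$, with general boundary conditions, a polynomial nonlinearity and a polynomial force $\psi$. They present it as a first step towards the global dynamics of this class. Beyond equilibria, Wilczak and Zgliczy\'nski \cite{WZ1,WZ2} proved that the unforced Kuramoto--Sivashinsky equation has symbolic dynamics and infinitely many connecting orbits at one parameter value. Their chaotic set is not shown to be an attractor. These works treat one equation at a time, and leave open which dynamics the class can have.

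In other settings, this question has been answered by realizing vector fields on invariant manifolds. Pol\'a\v cik \cite{Pol1,Pol2} and Dancer and Pol\'a\v cik \cite{DP} did so for second order scalar equations in two or more space dimensions, with a nonlinearity adapted to the target. On an interval, Fiedler and Pol\'a\v cik \cite{FP} used a nonlocal term. Vakulenko obtained all structurally stable dynamics in reaction-diffusion systems \cite{Vak1,Vak2}, see also \cite{VSRG}. Torres de Lizaur \cite{TdL} proved a universality theorem for the Euler equations on manifolds of high dimension. Here we obtain universality for one local scalar equation in one space dimension, with its nonlinearity fixed.

Let $Y=L^2(-1,1)$, restricted to zero mean in the periodic case, and let $X\subset C^1([-1,1])$ be the usual phase space, recalled in Section~\ref{ssec:setting}.

\begin{theorem}\label{th:main}
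Fix $m\geq2$, $\alpha\ne0$, the coefficients $c_j$ and admissible boundary conditions. Let $Z$ be a smooth vector field on a closed manifold $M$, let $r\geq1$ and let $\epsilon>0$. There exist $T>0$ and a nonempty open set of forces $\psi\in Y$, for each of which one can find a $C^{r+1}$ embedding $\iota:M\to X$ and a vector field $\tilde Z$ on $M$ with $\|\tilde Z-Z\|_{C^r}<\epsilon$, such that:
\begin{enumerate}
\item[(i)] for every trajectory $p$ of $\tilde Z$, the function $v(t)=\iota(p(t/T))$ solves \eqref{eq:pde};
\item[(ii)] for some $C,c>0$, every solution of \eqref{eq:pde} starting close enough to $\iota(M)$ is global and satisfies
\[
\dist_X(v(t),\iota(M))\le Ce^{-ct}\dist_X(v(0),\iota(M)),\qquad t\geq0.
\]
\end{enumerate}
In particular, $\psi$ can be a polynomial with rational coefficients (a trigonometric one in the periodic case).
\end{theorem}

Thus no robust finite-dimensional behavior can be excluded from the class of \cite{BCZ} once $m\ge2$, even for the single nonlinearity $v\pa_xv$. To our knowledge, the theorem also gives the first proof of a robust strange attractor for a Kuramoto--Sivashinsky equation with a time-independent force.

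The usual realization method starts from a linearization with a kernel of large dimension. This is impossible on an interval, where kernels have dimension at most $2m$. We use the force instead to create a strong flow, which leaves a point (the \emph{source}) and passes through $N$ distant \emph{defects}. Each defect carries one neutral mode. The amplitudes of these modes turn out to obey
\begin{equation}\label{eq:chain}
\gamma\dot z_i+\sum_{j<i}\dot z_j=qz_i^2+a_iz_{i+1}+a_0z_1+f_i,\qquad 1\le i\le N,\quad z_{N+1}=0.
\end{equation}
Here $\gamma\in(0,1)$ and $q\neq0$ are fixed. The $f_i$ are set by a small additional force. The $a_i$ are set by the distances between the defects, and can take any real values because the modes have oscillating tails. Reductions for weakly interacting localized structures are classical \cite{ZeM}, and were used to produce chaos in \cite{TZ,VSRG}. The two main points here are that all the other modes of our configuration are stable, and that the very sparse systems \eqref{eq:chain} are already universal.

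We build the flow profile in Section~\ref{sec:formulation} and study \eqref{eq:chain} in Section~\ref{sec:chain}. Section~\ref{sec:stability} deals with the spectrum of the linearization. Theorem~\ref{th:main} is proved in Section~\ref{sec:reduction}, and its consequences and limits are discussed in Section~\ref{sec:applications}. Two technical lemmas are proved in the appendices.

\section{Formulation of the problem on a long interval}\label{sec:formulation}

We rescale the equation in Section~\ref{ssec:setting} and study a uniform flow in Section~\ref{ssec:uniform}. The defect and the source are constructed in Section~\ref{ssec:blocks} and assembled in Section~\ref{ssec:profile}. Throughout, $d=2m-1\geq3$ and $\pa=\pa_x$.

\subsection{Function spaces and rescaling}\label{ssec:setting}

Let $A=(-1)^m\pa^{2m}$, acting on the functions of $H^{2m}\cap Y$ that satisfy the boundary conditions. Separated conditions of distinct orders satisfy Agmon's condition \cite{Agm} on every ray other than the negative axis, the relevant determinant being a Vandermonde determinant in the numbers $e^{i\pi j_l/m}$. Hence, as in the periodic case, $A$ is sectorial and
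\begin{equation}\label{eq:agmon}
\|v\|_{H^{2m}}+|\mu|\|v\|_{L^2}\le C\|(\mu+A)v\|_{L^2},\qquad |\arg\mu|\le 3\pi/4,\quad|\mu|\text{ large}.
\end{equation}
We set $X=D((\mu_0+A)^{1/2})$, with $\mu_0$ large. By \cite[Chapters 1 and 3]{Hen}, $X$ embeds in $C^1$, we have $\|v\|_X^2\le C\|v\|_{H^{2m}}\|v\|_{L^2}$ on $D(A)$, and \eqref{eq:pde} generates a local semiflow on $X$.

For large $\Lambda$, write $v(t,x)=\alpha^{-1}\Lambda^{d}u(\Lambda^{2m}t,\Lambda x)$. Then \eqref{eq:pde} becomes
\begin{equation}\label{eq:rescaled}
\pa_tu=-\pa\big(P_\Lambda(\pa)u+\tfrac12u^2\big)+\tilde\psi,\qquad x\in(-\Lambda,\Lambda),
\end{equation}
where $\tilde\psi$ is the rescaled force and
\[
P_\Lambda(\nu)=P(\nu)-\sum_{j=1}^{d}c_j\Lambda^{j-2m}\nu^{j-1},\qquad P(\nu)=(-1)^m\nu^d .
\]
The coefficients of $P_\Lambda-P$ are $O(1/\Lambda)$, and so are the lower order coefficients of the boundary conditions. We keep the names $X$ and $Y$ for the rescaled spaces, and give $Y$ the norm of $L^2(-\Lambda,\Lambda)$. The embedding and interpolation constants of $X$ are then bounded by a power of $\Lambda$.

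\subsection{Linear problem for a uniform flow}\label{ssec:uniform}

We have $1+P(i\xi)=1-i\xi^d$. The roots of $1+P$ are therefore simple, and their real parts are the numbers $\sin(j\pi/2d)$ with $j\equiv1\pmod 4$ and $|j|\le d$. The value $j=1$ gives a pair of \emph{nonreal} roots $\nu_*,\bar\nu_*$ with real part
\[
\kappa=\sin(\pi/2d)\in(0,1/2].
\]
All the other roots satisfy $|\Re\nu|\geq3\kappa-4\kappa^3\geq2\kappa$.

The spatial exponents for the linearization at $u=1$ are the roots of
\begin{equation}\label{eq:dispersion}
\lambda+\nu+\nu P(\nu)=0 .
\end{equation}
At $\nu=i\xi$ the left-hand side is $\lambda+i\xi+\xi^{2m}$. So for $\Re\lambda\geq0$, $\lambda\neq0$, no root is imaginary, and letting $\lambda\to+\infty$ shows that there are $m$ roots on each side of the axis. The root $\nu\sim-\lambda$ that reaches the axis at $\lambda=0$ comes from the left. As $|\lambda|\to\infty$, all roots move away from the axis. Hence there is $\omega_0\in(0,\kappa]$ such that, whenever $\Re\lambda\geq0$,
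\begin{equation}\label{eq:splitting}
\text{$m$ roots of \eqref{eq:dispersion} satisfy $\Re\nu\geq\omega_0$, and the other $m$ satisfy $\Re\nu\le0$.}
\end{equation}
For $0<\omega<\omega_0$, define
\[
G_\lambda(x)=\frac1{2\pi i}\int_{\Re\nu=\omega}\frac{\nu e^{\nu x}\,d\nu}{\lambda+\nu+\nu P(\nu)},\qquad g(\lambda)=G_\lambda(0),\qquad G=G_0 .
\]
For $\Re\lambda\geq0$ the integral does not depend on $\omega$. Its denominator has modulus at least $c(1+|\nu|^{2m})$, uniformly on this half-plane and on a small disk around $\lambda=0$. On this set, $G_\lambda$ is thus analytic in $\lambda$ and locally equicontinuous in $x$, and $g(\lambda)\to0$ as $|\lambda|\to\infty$. The function $G$ is the fundamental solution of $1+P(\pa)$. It has integral $1$, and summing over the roots of $1+P$ we have
\begin{equation}\label{eq:G}
G(x)=-\sum_{\Re\nu>0}\frac{e^{\nu x}}{P'(\nu)}\quad(x\le0),\qquad G(x)=\sum_{\Re\nu<0}\frac{e^{\nu x}}{P'(\nu)}\quad(x\geq0).
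\end{equation}

\begin{lemma}\label{lem:green}
We have $g(0)>0$, and $g(\lambda)\neq g(0)$ for $\Re\lambda\geq0$, $\lambda\ne0$. Moreover,
\[
-g'(0)=\int_\R G(x)\int_x^\infty G(-y)\,dy\,dx=\frac{m}{2m-1},\qquad \int_\R G(-x)G(x)^2\,dx>0 .
\]
\end{lemma}

The proof is given in Appendix~\ref{app:green}.

\subsection{The defect and the source}\label{ssec:blocks}

Fix a smooth even function $V_1\geq0$, supported in $[-1,1]$, with integral $1$. For small $\eta>0$, set
\[
V(x)=\eta^{-1}V_1(x/\eta),\qquad\sigma(x)=2\int_0^xV .
\]
The source is the profile $\sigma$, a smooth nondecreasing version of the sign function. The defect is the profile $1-kV$, with $k$ given by the next lemma.

\begin{lemma}\label{lem:defect}
For all small $\eta$, there exist $k>0$ and a real, smooth, exponentially decaying function $\ph$ with
\begin{equation}\label{eq:phi}
(P(\pa)+1-kV)\ph=0,\qquad\int\ph=\int kV\ph=1,
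\end{equation}
such that
\[
\gamma:=\int\ph(x)\int_x^\infty\ph(-y)\,dy\,dx\in(0,1),\quad q:=-\frac12\int\ph(-x)\ph(x)^2dx\ne0,\quad I_D:=\int kV\ph\, e^{-\nu_*x}dx\neq0 .
\]
Moreover, let $\omega\in(0,\omega_0)$ and $\Re\lambda\geq0$. If $w\ne0$, $e^{-\omega x}w\in H^{2m}(\R)$ and $-\pa(P(\pa)+1-kV)w=\lambda w$, then $\lambda=0$ and $w\in\C\ph$.
\end{lemma}

\begin{proof}
The eigenvalue equation is equivalent to $w=G_\lambda*(kVw)$, which does not involve $\omega$. Its solutions correspond, through $w\mapsto w(\eta\,\cdot)$, to the kernel of $I-k\mathcal K_\eta(\lambda)$ in $C([-1,1])$, where
\[
(\mathcal K_\eta(\lambda)u)(x)=\int_{-1}^1G_\lambda(\eta(x-y))V_1(y)u(y)\,dy .
\]
As $\eta\to0$, this operator converges in norm to $g(\lambda)$ times the rank one projection $u\mapsto\int V_1u$. The convergence is uniform for $\Re\lambda\geq0$ and for $\lambda$ near $0$.

On a small fixed disk around $0$, $\mathcal K_\eta(\lambda)$ thus has a simple analytic eigenvalue $g_\eta(\lambda)\to g(\lambda)$, and the rest of its spectrum tends to $0$. Set $k=1/g_\eta(0)$, which is real and positive. Since $g'(0)\neq0$, the function $g_\eta$ is injective on a smaller fixed disk. There, $I-k\mathcal K_\eta(\lambda)$ is singular only at $\lambda=0$, with a one-dimensional kernel. In the rest of the half-plane, $|1-g(\lambda)/g(0)|$ is bounded below by Lemma~\ref{lem:green}, so $I-k\mathcal K_\eta(\lambda)$ is invertible for small $\eta$.

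The null vector at $\lambda=0$ tends to a constant. We may therefore normalize the corresponding solution $\ph=G*(kV\ph)$ so that $kV\ph$ is a probability density, supported in $[-\eta,\eta]$. This gives \eqref{eq:phi}. As $\eta\to0$, we get $I_D\to1$ and $\ph\to G$ in $L^1\cap L^\infty$. The claims on $\gamma$ and $q$ follow from Lemma~\ref{lem:green}, since $m/(2m-1)<1$.
\end{proof}

\begin{lemma}\label{lem:source}
For all small $\eta$, the equation $(P(-\pa)+\sigma)\theta=0$ has a real, exponentially decaying solution with $\int\theta=1$ and $I_S:=\int(\sigma-1)\theta\, e^{\nu_*x}dx\neq0$.
\end{lemma}

\begin{proof}
A decaying solution equals $\sum A_\nu e^{-\nu x}$ for $x\geq\eta$ and $\sum B_\nu e^{\nu x}$ for $x\le-\eta$, where $\nu$ runs over the $m$ roots of $1+P$ with positive real part. Matching across $[-\eta,\eta]$ gives $2m-1$ linear equations in $2m$ unknowns. As $\eta\to0$ they converge to
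\[
\sum A_\nu(-\nu)^j=\sum B_\nu\nu^j,\qquad0\le j\le2m-2 .
\]
Up to sign, each maximal minor of this system is a nonzero Vandermonde determinant. For small $\eta$ the solutions therefore form a line, on which no coordinate vanishes identically. Let $\theta$ be a real generator.

Since $(1+P(-\pa))\theta=(1-\sigma)\theta$, we have $\theta(x)=\int G(y-x)(1-\sigma(y))\theta(y)\,dy$. By \eqref{eq:G}, this gives $I_S=P'(\nu_*)A_{\nu_*}\neq0$. If $\int\theta$ were zero, $\theta$ would have a decaying primitive $h$. Multiplying the equation by $h$ would give $\|\pa^mh\|_{L^2}^2+\frac12\int\sigma'h^2=0$, which is impossible. So $\theta$ can be normalized.
\end{proof}

We now fix $\eta$, and with it $\gamma$ and $q$. In the periodic case we also need a \emph{sink}, with profile $-\sigma$. As $P$ is odd, $\ph_s=\theta$ solves $(P(\pa)-\sigma)\ph_s=0$.

The simple eigenvalue in Lemma~\ref{lem:defect} and the full rank system in Lemma~\ref{lem:source} depend smoothly on the coefficients of $P$. So $k,\ph,\theta,\ph_s$ can be continued to real solutions of
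\begin{equation}\label{eq:exact}
(P_\Lambda(\pa)+1-kV)\ph=0,\qquad(P_\Lambda(-\pa)+\sigma)\theta=0,\qquad(P_\Lambda(\pa)-\sigma)\ph_s=0,
\end{equation}
each function having integral $1$. We use the same letters for the continued objects. The numbers $k$, $I_D$, $I_S$ and the spatial exponents move by $O(1/\Lambda)$, which changes exponentials by bounded factors at distances $O(\Lambda)$. At such distances, $\ph$, $\theta$, $\ph_s$ and their derivatives are $O(e^{-\kappa|x|})$, and by \eqref{eq:G}
\begin{equation}\label{eq:tails}
\ph(x)=-2\Re\Big(\frac{I_De^{\nu_*x}}{P_\Lambda'(\nu_*)}\Big)+O(e^{2\kappa x})\quad(x\le0),\qquad\ph(x)=O(e^{-2\kappa x})\quad(x\geq0).
\end{equation}
Since $V$ is even, $\ph(-x)$ solves the adjoint of the first equation in \eqref{eq:exact}.

\subsection{Definition of the flow profile}\label{ssec:profile}

Fix $N$ and real numbers $a_0,\dots,a_{N-1}$. Let $\ell$ be a large parameter and set
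\[
\Lambda=(N+3)\ell,\qquad\delta=e^{-\kappa\ell}.
\]
Constants are independent of $\ell$ unless stated otherwise. By \eqref{eq:tails}, for $s=\ell+O(1)$,
\begin{align*}
J_S(s)&:=\int\theta(x)(\sigma(x)-1)\ph(x-s)\,dx=-2\Re\Big(\frac{I_SI_De^{-\nu_*s}}{P_\Lambda'(\nu_*)}\Big)+O(\delta^2),\\
J_D(s)&:=\int\ph(-x)kV(x)\ph(x-s)\,dx=-2\Re\Big(\frac{I_D^2e^{-\nu_*s}}{P_\Lambda'(\nu_*)}\Big)+O(\delta^2).
\end{align*}
As $\nu_*$ is not real, the leading terms oscillate, with amplitude comparable to $\delta e^{\kappa(\ell-s)}$. The intermediate value theorem gives $s_i=\ell+O(1)$ such that
\begin{equation}\label{eq:spacing}
J_S(s_0)=a_0\delta,\qquad J_D(s_i)=a_i\delta\quad(1\le i<N).
\end{equation}
We place the defects at the points $x_i=s_0+\dots+s_{i-1}$ and define
\[
U(x)=\sigma(x)-k\sum_{i=1}^NV(x-x_i).
\]
In the periodic case we work on $\R/2\Lambda\mathbb Z$, and replace the jump of $U$ at $\Lambda$ by a sink $-\sigma(x-x_s)$. The choice $x_s=\Lambda+Nk/2$ gives $\int U=0$. In all cases we set
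\[
Lw=-\pa\big(P_\Lambda(\pa)w+Uw\big),
\]
with the rescaled boundary conditions on $w$. The profile $U$ itself need not satisfy them. This is corrected in Section~\ref{ssec:proof}.

\section{Universality of the reduced system}\label{sec:chain}

This section is finite-dimensional. We pass from arbitrary flows to scalar equations of high order, then to chains of Riccati equations, and finally to \eqref{eq:chain}.

\subsection{A general framework}

\begin{definition}
A closed invariant $C^r$ submanifold $\cM\subset\R^n$ of a vector field is \emph{$r$-attracting} if there are $C,b>0$ and $\beta>rb$ such that the linearized flow has norm at most $Ce^{b|t|}$ on $T\cM$ for $t\in\R$, and at most $Ce^{-\beta t}$ on the normal bundle $\R^n/T\cM$ for $t\geq0$.

A class of vector fields on Euclidean spaces is \emph{universal} if, for all $(M,Z)$, $r\geq2$ and $\epsilon>0$, there are a field $F$ in the class and a $C^r$ embedding $\iota$ of $M$, with $r$-attracting image, such that $\|\iota^*F-Z\|_{C^{r-1}}<\epsilon$.
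\end{definition}

We use two classical theorems.
\begin{enumerate}
\item[(F1)] If $\cM$ is $r$-attracting for a $C^r$ field $F$, every field that is $C^r$-close to $F$ near $\cM$ has an $r$-attracting manifold that is $C^r$-close to $\cM$ \cite{Fen1,HPS}.
\item[(F2)] Let $\dot x=F(x,y,\eps)$, $\eps\dot y=H(x,y,\eps)$ be smooth. Suppose that, for $x$ near a closed ball, $H(x,h(x),0)=0$ with $h$ smooth, and the eigenvalues of $D_yH(x,h(x),0)$ have negative real parts. For any $r$ and small $\eps>0$, there is a locally invariant graph $y=h_\eps(x)$ over the ball, with $h_\eps\to h$ in $C^r$, whose normal bundle is contracted at a rate at least $c/\eps$ \cite{Fen2}.
\end{enumerate}
If the reduced field $F(x,h(x),0)$ has an $r$-attracting manifold inside the ball, (F1) gives a nearby one in the graph of $h_\eps$. It is $r$-attracting for the full system, because the linearized flow on its normal bundle is block triangular. So a class is universal as soon as every member of some universal class can be obtained from it, on any ball and for any $r$, by affine changes of variables, reductions as in (F2), and $C^r$ approximation.

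\subsection{Scalar equations of high order}

The first step combines the embedding theorem of Takens \cite{Tak} with stabilization by a weighted Gramian, as in \cite{Che}.

\begin{lemma}\label{lem:scalar}
The systems
\begin{equation}\label{eq:scalar}
\dot x_1=x_2,\quad\dots,\quad\dot x_{n-1}=x_n,\quad\dot x_n=F(x),\qquad n\geq1,\quad F\in C^\infty(\R^n),
\end{equation}
form a universal class.
\end{lemma}

\begin{proof}
After a small perturbation, $Z$ has finitely many zeros, and $DZ$ has simple eigenvalues at each of them. Let $n=2\dim M+1$. Embed $M$ in a Euclidean space, and for a polynomial $y$ of degree at most $2n$ put $E_y=(y,Zy,\dots,Z^{n-1}y):M\to\R^n$.

If $Z(p)\neq0$, flow box coordinates show that the linear maps $y\mapsto E_y(p)-E_y(p')$, for $p'\ne p$, and $y\mapsto DE_y(p)\xi$, for $\xi\neq0$, are onto $\R^n$. The pairs $(p,p')$ and $(p,\xi)$ range over manifolds of dimension less than $n$. So for almost every $y$, none of these vectors vanishes. Almost every $y$ also separates the zeros of $Z$. At a zero, $DE_y\xi=(Dy\,(DZ)^j\xi)_{j<n}$, and this map is injective if $Dy$ annihilates no complex eigenvector of $DZ$. Hence some $E_y$ is an embedding. Let $\cM$ be its image, and choose a smooth $F_0$ with $F_0\circ E_y=Z^ny$. For $F=F_0$, system \eqref{eq:scalar} restricts to $Z$ on $\cM$.

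It remains to make $\cM$ attracting. Along an orbit in $\cM$, trivialize the normal bundle by the linearized flow, and let $b(t)$ be the class of the last basis vector of $\R^n$. For $\beta>0$, set
\[
W(t)=\int_t^{t+1}e^{-2\beta(s-t)}b(s)b(s)^{\top}ds .
\]
This form is positive definite. Indeed, a null covector gives a solution $\zeta$ of the adjoint linearized equation with $\zeta_n=0$ on $[t,t+1]$. That equation then reads $\dot\zeta_j=-\zeta_{j-1}$ for $j\geq2$, so $\zeta=0$.

The covector $-b^\top W^{-1}$ depends only on the point of $\cM$, and defines a smooth section of the conormal bundle. Choose a smooth $F_1$ that vanishes on $\cM$ and has this differential there. For $F=F_0+F_1$ the flow on $\cM$ is unchanged, and the normal equation becomes $\dot\xi=-bb^\top W^{-1}\xi$. Since $\dot W\geq2\beta W-bb^\top$,
\[
\frac{d}{dt}\big(\xi^\top W^{-1}\xi\big)\le-2\beta\,\xi^\top W^{-1}\xi .
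\]
By compactness, $W^{-1}$ defines a norm equivalent to the Euclidean one on the normal bundle. So $\cM$ is $r$-attracting when $\beta$ is large.
\end{proof}

\subsection{Chains of Riccati equations}

In the next proof, fast variables compute the function $F$ of \eqref{eq:scalar}, in the manner of a deep and narrow neural network \cite{KL}.

\begin{lemma}\label{lem:riccati}
The systems
\begin{equation}\label{eq:riccati}
\dot x_i=q_ix_i^2+\mu_ix_i+a_ix_{i+1}+b_ix_1+f_i,\qquad1\le i\le n',\quad x_{n'+1}=0,
\end{equation}
with arbitrary length and real coefficients, form a universal class.
\end{lemma}

\begin{proof}
Let $B\subset\R^n$ be a closed ball. For $4ts<1$, let $S_t(s)=2s/(1+\sqrt{1-4ts})$. This is the solution of $\zeta-t\zeta^2=s$ with $2t\zeta<1$. Let $\cF$ be the set of functions on $B$ obtained from $0$ by finitely many operations
\[
F\mapsto aF+E\quad(a\in\R,\ E\text{ affine}),\qquad F\mapsto S_t(F)\quad(4tF<1\text{ on }B).
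\]

We claim that $\cF$ is dense in the Banach algebra $C^r(B)$. Its closure $\overline\cF$ is invariant under the same operations. Since $S_t(s)=s+ts^2+O(t^2)$,
\[
S_{-t}\big(S_t(F+E)-2E\big)+E=F+4tEF+O(t^2),
\]
uniformly for $F$ in bounded sets of $C^r(B)$. Iterate this map $J$ times with $t=1/(4J)$ and let $J\to\infty$. By convergence of Euler's scheme, $\overline\cF$ is invariant under $F\mapsto e^EF$. It is thus invariant under $F\mapsto e^E(e^{-E}F+c)=F+ce^E$, and contains all linear combinations of exponentials. Taking difference quotients, it contains all polynomials, which proves the claim.

By Lemma~\ref{lem:scalar}, it now suffices to obtain \eqref{eq:scalar} on $B$ for $F\in\cF$. Write down a sequence of operations producing $F$, and insert $n-1$ identity operations after each operation of the first kind. Number the resulting operations from $J$ (the first) down to $1$ (the last). Consider
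\begin{equation}\label{eq:network}
\dot x_i=x_{i+1}\ \ (i<n),\qquad\dot x_n=\zeta_1,\qquad\eps\dot\zeta_j=-\zeta_j+t_j\zeta_j^2+a_j\zeta_{j+1}+E_j(x),\qquad\zeta_{J+1}=0,
\end{equation}
where $(t_j,a_j,E_j)$ is $(0,a,E)$ or $(t,1,0)$ according to the $j$-th operation. At the branch of equilibria given by the operations, the fast Jacobian is triangular with negative diagonal entries $2t_j\zeta_j-1$. So (F2) applies, with reduced system \eqref{eq:scalar}.

We finally show that \eqref{eq:network} is linearly conjugate to a system \eqref{eq:riccati}, for each $\eps>0$. Identify linear forms on $\R^n$ with polynomials in $D$ of degree less than $n$, by $x_i\leftrightarrow D^{i-1}$. On forms of degree at most $n-2$, the time derivative is multiplication by $D$. Write $E_j=E_j^0+f_j$ with $E^0_j$ linear and $f_j$ constant. Put $R_{J+1}=0$, and define forms $R_j$ and numbers $b_j$ by Euclidean division:
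\[
E_j^0+a_jR_{j+1}=(1+\eps D)R_j+b_j .
\]
Then $\deg R_j\le n-2$, and each identity operation lowers the degree. Hence $R_1=0$, and $R_j=0$ whenever $t_j\ne0$. The variables $x_{n+j}=\zeta_j-R_j(x)$ therefore satisfy $\dot x_n=x_{n+1}$ and
\[
\eps\dot x_{n+j}=t_jx_{n+j}^2-x_{n+j}+a_jx_{n+j+1}+b_jx_1+f_j.\qedhere
\]
\end{proof}

In \eqref{eq:chain}, the sum $\sum_{j<i}\dot z_j$ is the mass absorbed upstream per unit time. We cancel it by grouping the defects in triples whose total mass is almost zero.

\begin{proposition}\label{prop:chain}
For any fixed $\gamma\in(0,1)$ and $q\neq0$, the systems \eqref{eq:chain}, with arbitrary $N$, $a_i$ and $f_i$, form a universal class.
\end{proposition}

\begin{proof}
Scaling $z$, we may take $q=1$. Translating $z$, we may add an arbitrary multiple of $z_i$ to the right-hand side of the $i$-th equation. Let $N=3n$, and introduce the variables
\[
u_i=z_{3i-2},\qquad\eps p_i=z_{3i-2}+z_{3i-1},\qquad\eps y_i=z_{3i}.
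\]
For any constants $H,\mu_i,f_i,b_i,c_i,a_0$, the class then contains the system
\begin{align*}
\gamma\dot u_i&=\Gamma_i+u_i^2+\tfrac{\gamma}{1-\gamma}Hp_i,\\
(1-\gamma)\dot u_i+\gamma\eps\dot p_i&=\Gamma_i+(u_i-\eps p_i)^2+\mu_i(u_i-\eps p_i)+c_iy_i+f_i,\\
\eps\dot p_i+\gamma\eps\dot y_i&=\Gamma_i+\eps^2y_i^2-y_i+b_iu_{i+1},
\end{align*}
where $\Gamma_i=a_0u_1-\sum_{j<i}\eps(\dot p_j+\dot y_j)$ and $u_{n+1}=0$.

Solving successively for $\dot u_i,\eps\dot p_i,\eps\dot y_i$ gives a system as in (F2), with slow variable $u$. At $\eps=0$ the fast system is affine in $(p,y)$, with a constant block triangular matrix. Its $i$-th diagonal block is that of
\[
\gamma p'=-Hp+c_iy,\qquad p'+\gamma y'=-y .
\]
The characteristic equation is $\gamma^2\lambda^2+(\gamma(H+1)+c_i)\lambda+H=0$, whose roots have negative real parts for large $H$. At the fast equilibrium, $\Gamma_i=a_0u_1$ and $y_i=a_0u_1+b_iu_{i+1}$. So the reduced system is
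\[
(1-\gamma)\dot u_i=u_i^2+\mu_iu_i+c_ib_iu_{i+1}+(1+c_i)a_0u_1+f_i .
\]
Its linear and constant coefficients are arbitrary. Indeed, if $a_0\neq0$ differs from all the desired values of $(1+c_i)a_0$, then the $c_i$ are nonzero and we can solve for the $b_i$. Scaling each $u_i$, we obtain all systems \eqref{eq:riccati} with nonzero $q_i$. The others are limits of these, and Lemma~\ref{lem:riccati} concludes the proof.
\end{proof}

\section{Stability}\label{sec:stability}

We now show that $L$ has at most $N$ small eigenvalues and that the rest of its spectrum is stable, uniformly in $\ell$. The flow carries perturbations away from the source. As usual for convective problems \cite{SS}, we capture this with exponential weights. Their rate can be arbitrarily small, so their cost will be a small power of $1/\delta$.

\subsection{Spectrum of the model operators}

Let $0<\omega<\omega_0$. We consider four operators $L_\flat=-\pa(P(\pa)+U_\flat)$ in weighted $L^2$ spaces, with domains in the corresponding weighted $H^{2m}$ spaces. Here $k$, $\ph$ and $\ph_s$ take their values at $\Lambda=\infty$.
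\begin{itemize}
\item Defect: $U_\flat=1-kV$ on $\R$, with norm $\|e^{-\omega x}w\|_{L^2}$.
\item Source: $U_\flat=\sigma$ on $\R$, with norm $\|e^{-\omega|x|}w\|_{L^2}$.
\item Sink: $U_\flat=-\sigma$ on $\R$, with norm $\|e^{\omega|x|}w\|_{L^2}$.
\item Endpoint: $U_\flat=1$ on $(-\infty,0)$, with norm $\|e^{-\omega x}w\|_{L^2}$ and conditions $\pa^{j_i}w(0)=0$. The left endpoint is its mirror image, with $U_\flat=-1$.
\end{itemize}

\begin{lemma}\label{lem:models}
The source and endpoint operators have no spectrum in $\{\Re\lambda\geq0\}$. For the defect and the sink, the spectrum in this half-plane consists of the isolated, algebraically simple eigenvalue $0$.
\end{lemma}

\begin{proof}
The coefficients are constant outside a compact set. By \eqref{eq:splitting}, no spatial exponent is critical for the weight, and at each infinite end the solutions allowed by the weight form a space of dimension $m$. So $\lambda-L_\flat$ is Fredholm of index zero for $\Re\lambda\geq0$, and it suffices to study eigenfunctions $w$ with $\Re\lambda\ge0$.

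\emph{Defect.} Lemma~\ref{lem:defect} gives the eigenfunctions. The function $\int_x^\infty\ph(-y)\,dy$ belongs to the dual space and annihilates the range of $L_\flat$. Its pairing with $\ph$ is $\gamma\neq0$, so $0$ is algebraically simple.

\emph{Source.} If $\lambda\neq0$, then $w$ decays exponentially. If $\lambda=0$, it converges exponentially to constants $w_\pm$ at $\pm\infty$. Multiplying the equation by $\bar w$ gives
\[
\Re\lambda\,\|w\|_{L^2}^2+\|\pa^mw\|_{L^2}^2+\frac12\int\sigma'|w|^2+\frac{|w_+|^2+|w_-|^2}2=0,
\]
where the first term is omitted if $\lambda=0$, and $w_\pm=0$ otherwise. Hence $w=0$.

\emph{Sink.} We have $\lambda\int w=0$. If $\int w=0$, we use the decaying primitive $h$ of $w$, as in \cite{Goo}. It satisfies $\lambda h=-(P(\pa)-\sigma)h'$, so
\[
\Re\lambda\,\|h\|_{L^2}^2+\|\pa^mh\|_{L^2}^2+\frac12\int\sigma'|h|^2=0,
\]
and $w=0$. The only eigenfunctions are thus the multiples of $\ph_s$. They are not in the range of $L_\flat$, since $\int\ph_s=1$.

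\emph{Endpoint.} Here $Q(\pa)w=0$, where $Q$ is the polynomial of degree $m$ whose roots are those of \eqref{eq:dispersion} with $\Re\nu\geq\omega_0$. The linear form $R\mapsto(R(\pa)\pa^{j_1}w)(0)$ is defined on $\C[\nu]/(Q)$. It vanishes on $1,\nu,\dots,\nu^{m-1}$ or on $1,\nu^2,\dots,\nu^{2m-2}$, depending on the step of the progression. Both families are bases. For the second, note that an even polynomial divisible by $Q(\nu)$ is divisible by the coprime polynomial $Q(-\nu)$, so it is zero or has degree at least $2m$. Hence $\pa^{j_1}w=0$, and $w=0$ because it decays.
\end{proof}

\subsection{Spectrum of the full operator}

Set $K=\delta^{-1/10}$.

\begin{proposition}\label{prop:spectrum}
There are $\rho,C>0$ such that, for large $\ell$, the spectrum of $L$ in $\{\Re\lambda\geq-2\rho\}$ lies in $\{|\lambda|\le C/\ell\}$. The associated spectral projection $\Pi$ on $Y$ has rank at most $N$, and
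\begin{equation}\label{eq:bounds}
\|\Pi\|_{Y\to H^{2m}}+\|L^{-1}(I-\Pi)\|_{Y\to H^{2m}}\le K,\qquad\|e^{tL}(I-\Pi)\|_{Y\to X}\le Kt^{-1/2}e^{-\rho t}.
\end{equation}
Here $L^{-1}$ is the inverse of $L$ on the range of $I-\Pi$.
\end{proposition}

\begin{proof}
In the periodic case, we first work without the constraint of zero mean. Rescaling \eqref{eq:agmon} and absorbing the lower order terms, whose coefficients are bounded, we find $R_0$ such that
\begin{equation}\label{eq:large}
\|w\|_{H^{2m}}+|\lambda|\|w\|_{L^2}\le C\|(\lambda-L)w\|_{L^2},\qquad|\lambda|\geq R_0,\quad|\arg\lambda|\le3\pi/4 .
\end{equation}
Fix $\omega<\omega_0$ so small that $e^{\omega\Lambda}\le K^{1/2}$. This choice depends on $N$ but not on $\ell$. By Lemma~\ref{lem:models}, there is $\rho\in(0,R_0/4)$ such that the model resolvents are analytic on
\[
\Omega=\{\Re\lambda\geq-2\rho,\ |\lambda|\le R_0\},
\]
except possibly for a simple pole at $0$. In the weighted Sobolev norms of each model, we thus have
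\begin{equation}\label{eq:local}
|\lambda|\|w\|_{2m}\le C\|(\lambda-L_\flat)w\|_0\quad(\lambda\in\Omega),\qquad\|w\|_{2m}\le C\|L_\flat w\|_0+C|w(x_\flat)| .
\end{equation}
The last term is present only for the defect and the sink, and $x_\flat$ is a fixed point where the null function does not vanish.

\emph{Gluing.} On $(-\Lambda,\Lambda)$ we use the norms $\|w\|_{j,\omega}=\sum_{i\le j}\|e^{-\omega|x|}\pa^iw\|_{L^2}$. Call \emph{sites} the points $0,x_1,\dots,x_N$, together with $\pm\Lambda$, or with $x_s$ in the periodic case. Choose a partition of unity $(\chi_\flat)$ indexed by the sites. We require that $\chi_\flat$ equals $1$ within distance $\ell/4$ of its site, is supported between the neighboring sites, and has derivatives $O(1/\ell)$.

On the support of $\chi_\flat$, the weight is uniformly comparable to a constant multiple of the translated model weight. There, the coefficients of $L$ differ from those of the model by $O(1/\ell)$. The commutator $[L,\chi_\flat]$ also has coefficients $O(1/\ell)$. At an endpoint, $\chi_\flat w$ satisfies the model boundary conditions up to $O(1/\ell)\|\chi_\flat w\|_{2m}$, and we remove this error by subtracting a combination of $m$ fixed functions. Applying \eqref{eq:local} to each $\chi_\flat w$ and summing, we obtain
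\begin{equation}\label{eq:glued}
|\lambda|\|w\|_{2m,\omega}\le C\|(\lambda-L)w\|_{0,\omega}+C\ell^{-1}\|w\|_{2m,\omega},\qquad w\in D(L),\quad\lambda\in\Omega .
\end{equation}
In the same way, for large $\ell$,
\begin{equation}\label{eq:glued0}
\|w\|_{2m,\omega}\le C\|Lw\|_{0,\omega}
\end{equation}
for all $w\in D(L)$ vanishing at the translated points $x_\flat$. There are $N$ such points, or $N+1$ in the periodic case.

\emph{Small eigenvalues.} The operator $\lambda-L$ is Fredholm of index zero. By \eqref{eq:glued}, it is invertible for $\lambda\in\Omega$ with $|\lambda|\geq2C/\ell$, and its inverse has norm at most $2C/|\lambda|$ from $\|\cdot\|_{0,\omega}$ to $\|\cdot\|_{2m,\omega}$. With \eqref{eq:large}, this locates the spectrum. Integrating over $|\lambda|=2C/\ell$ gives $\Pi=O(1)$ and $L\Pi=O(1/\ell)$ in the weighted norms. So no nonzero element of the range of $\Pi$ satisfies \eqref{eq:glued0}. The rank of $\Pi$ is thus at most $N$, or $N+1$ in the periodic case. In that case $\int Lw=0$ for all $w$, hence $\int\Pi w=\int w$, and the restriction to $Y$ lowers the rank by one.

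\emph{Estimates.} Removing the weight costs a factor $K^{1/2}$. The first bound in \eqref{eq:bounds} then follows from
\[
L^{-1}(I-\Pi)=-\frac1{2\pi i}\oint_{|\lambda|=\rho}(\lambda-L)^{-1}\frac{d\lambda}\lambda .
\]
For the second, consider the contour made of the part of the line $\Re\lambda=-2\rho$ in $\Omega$, continued by two rays in the directions $e^{\pm3\pi i/4}$. By interpolation, $\|(\lambda-L)^{-1}\|_{Y\to X}\le\Lambda^CK^{1/2}|\lambda|^{-1/2}$ on this contour. Integrating against $e^{\lambda t}$ gives the bound, since $\Lambda^C=o(K^{1/2})$.
\end{proof}

\section{Reduction to the chain of defects}\label{sec:reduction}

We first compute the interaction of the neutral modes, and then construct the invariant manifold. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(-\Lambda,\Lambda)$.

\subsection{Computation of the coefficients}

Let $\ph_j=\ph(\cdot-x_j)$ and $\ph_j^*=\ph(x_j-\cdot)$. Let $\chi$ be a cutoff with bounded derivatives, equal to $1$ for $|x|\le\Lambda-\ell-1$ and to $0$ for $|x|\geq\Lambda-\ell$. Define
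\[
e_j=\chi\ph_j,\qquad e_i^*(x)=\chi(x)\int_{-\infty}^x(\theta-\ph_i^*).
\]
The last integral decays at both ends, because $\theta$ and $\ph$ have integral $1$. The cutoff acts at distance at least $2\ell-O(1)$ from $[0,x_N]$, so it produces errors $O(\delta^2)$ only.

In the periodic case we subtract from $e_j$ a multiple of $\ph_s(\cdot-x_s)$, cut off at distance $\ell-O(1)$ from $x_s$, so that $\int e_j=0$. We take its support disjoint from that of $\chi$. This adds $O(\delta)$ to $Le_j$ and does not affect any pairing with $e_i^*$.

Finally, given $f_1,\dots,f_N$, let $f=k\sum_jf_jV'(\cdot-x_j)$.

\begin{lemma}\label{lem:coefficients}
We have $\|Le_j\|_{L^2}+\|L^*e_i^*\|_{L^2}=O(\delta)$, where $L^*=(P_\Lambda(-\pa)+U)\pa$ is the formal adjoint. Moreover, for $z\in\R^N$ and $W_0=\sum z_je_j$, as $\ell\to\infty$,
\begin{gather*}
\langle e_i^*,W_0\rangle\to\gamma z_i+\sum_{j<i}z_j,\qquad\delta^{-1}\langle e_i^*,LW_0\rangle\to a_iz_{i+1}+a_0z_1,\\
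\langle e_i^*,f-W_0W_0'\rangle\to qz_i^2+f_i .
\end{gather*}
\end{lemma}

\begin{proof}
Let
\[
D_j=U-\big(1-kV(\cdot-x_j)\big)=\sigma-1-k\sum_{l\neq j}V(\cdot-x_l)
\]
on the support of $\chi$. This function is bounded, and supported at distance at least $\ell-O(1)$ from $x_j$. By \eqref{eq:exact}, up to the cutoff and sink terms,
\[
Le_j=-(D_j\ph_j)',\qquad L^*e_i^*=(U-\sigma)\theta-D_i\ph_i^* .
\]
Both are $O(\delta)$ in $L^2$.

The functions $e_i^*$ are uniformly bounded. For fixed $x$, $e_i^*(x_j+x)$ tends to $1$ if $j<i$, to $\int_x^\infty\ph(-y)\,dy$ if $j=i$, and to $0$ if $j>i$. This gives the first limit.

Next,
\[
\langle e_i^*,Le_j\rangle=\int(\theta-\ph_i^*)\Big(\sigma-1-k\sum_{l\neq j}V(\cdot-x_l)\Big)\ph_j+O(\delta^2).
\]
On the support of the middle factor, $\ph_j=O(\delta)$. After expansion, every term contains a second factor $O(\delta)$, except for
\[
\int\theta(\sigma-1)\ph_j\qquad\text{and, if }j\neq i,\qquad\int\ph_i^*\,kV(\cdot-x_i)\ph_j .
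\]
By \eqref{eq:spacing}, the first equals $a_0\delta$ if $j=1$, and the second equals $a_i\delta$ if $j=i+1$. By \eqref{eq:tails}, both are $O(\delta^2)$ in all other cases. For $j<i$, this uses the faster decay of $\ph$ on the right. The second limit follows.

Finally, $\langle e_i^*,f-W_0W_0'\rangle=\int(e_i^*)'\big(\frac12W_0^2-k\sum_jf_jV(\cdot-x_j)\big)$. In the limit only the contribution near $x_i$ survives, where $(e_i^*)'\approx-\ph_i^*$. By Lemma~\ref{lem:defect}, it equals $qz_i^2+f_i$.
\end{proof}

\subsection{Construction of the invariant manifold}\label{ssec:proof}

We need a version of the standard invariant manifold theorem \cite[Section 6.1]{Hen} in which the spaces and operators depend on $\ell$. Its proof is in Appendix~\ref{app:manifold}.

\begin{lemma}\label{lem:manifold}
Let $F$ be a smooth vector field on $\R^N$ with an $r$-attracting manifold $\cM\subset\{|z|<R\}$. For each $\ell$, let $B$ generate an analytic semigroup on a Banach space $Y_\ell$, and let $X_\ell$ be a fractional power space of order less than one. Consider
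\begin{equation}\label{eq:slowfast}
\dot z=F(z)+F_1(z,y),\qquad\dot y=By+F_2(z,y),
\end{equation}
where $F_1$ and $F_2$ are smooth maps from $\{|z|\le2R,\ \|y\|_{X_\ell}\le1\}$ to $\R^N$ and $Y_\ell$. Assume that, for every $\beta>0$, as $\ell\to\infty$,
\begin{equation}\label{eq:small}
\|F_1\|_{C^{r+1}}+\|F_2\|_{C^{r+1}}\int_0^\infty e^{\beta\tau}\|e^{\tau B}\|_{Y_\ell\to X_\ell}\,d\tau+\sup_{\tau>0}\tau e^{\beta\tau}\|e^{\tau B}\|_{X_\ell\to X_\ell}\longrightarrow0 .
\end{equation}
Then, for large $\ell$, \eqref{eq:slowfast} has a locally invariant $C^r$ graph $y=h(z)$ over $\{|z|<R\}$, on which the vector field converges to $F$ in $C^r$. The invariant manifold given by \textup{(F1)} in this graph attracts nearby solutions of \eqref{eq:slowfast} exponentially, in the sense of Theorem~\ref{th:main}\,(ii).
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $\gamma$ and $q$ from Lemma~\ref{lem:defect}. Proposition~\ref{prop:chain} gives a system \eqref{eq:chain}, which we write $\dot z=F(z)$, with an $(r+1)$-attracting copy of $M$ on which the field is within $\epsilon/2$ of $Z$ in $C^r$. This fixes $N$, the $a_i$ and the $f_i$. Define $U$, $L$ and $f$ accordingly.

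\emph{Step 1: the force.} For each $\ell$, there is a smooth $\tilde U$ that satisfies the boundary conditions and
\begin{equation}\label{eq:layer}
\|((\tilde U-U)w)'\|_{L^2}\le\delta^2\|w\|_X,\qquad w\in X .
\end{equation}
In the periodic case, take $\tilde U=U$. Otherwise we modify $U$ near each endpoint, using a cutoff $\chi_\eps$ equal to $1$ near that endpoint, supported within distance $\eps$ of it, with $\chi_\eps'=O(1/\eps)$. If $j_1=0$, we add $-\chi_\eps U$. In that case the elements of $X$ are $C^1$ and vanish at the endpoint. If $j_1\geq1$, the conditions form a triangular system for derivatives of positive order. So there is a polynomial $p$, vanishing at the endpoint, such that $U+p$ satisfies them, and we add $\chi_\eps p$. In both cases the left-hand side of \eqref{eq:layer} is at most $C_\ell\,\eps^{1/2}\|w\|_X$, and we take $\eps$ small.

Our open set of forces is the ball
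\[
\|\tilde\psi-\psi_0\|_Y<\delta^3,\qquad\psi_0=\pa\big(P_\Lambda(\pa)\tilde U+\tfrac12\tilde U^2\big)+\delta^2f .
\]
All the estimates below are uniform on this ball. With $u=\tilde U+w$, equation \eqref{eq:rescaled} becomes
\begin{equation}\label{eq:w}
\pa_tw=Lw-ww'+\delta^2f+\mathcal R(w),
\end{equation}
where $\mathcal R$ is affine and $\|\mathcal R(w)\|_Y\le\delta^2\|w\|_X+\delta^3$.

\emph{Step 2: coordinates.} By Proposition~\ref{prop:spectrum} and Lemma~\ref{lem:coefficients}, for all $w\in Y$,
\begin{equation}\label{eq:errors}
\begin{aligned}
(I-\Pi)e_j&=L^{-1}(I-\Pi)Le_j=O(K\delta)\quad\text{in }H^{2m},\\
\langle e_i^*,(I-\Pi)w\rangle&=\langle L^*e_i^*,L^{-1}(I-\Pi)w\rangle=O(K\delta)\|w\|_Y .
\end{aligned}
\end{equation}
So the matrix $\langle e_i^*,\Pi e_j\rangle$ converges to the triangular matrix on the left-hand side of \eqref{eq:chain}, which is invertible. As $\Pi$ has rank at most $N$, the real functions $\Pi e_j$ form a basis of its range. We write
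\[
w=\delta W,\qquad W=\sum_jz_j\Pi e_j+\delta^{1/2}y,\qquad y\in(I-\Pi)X,
\]
and use the slow time $\tau=\delta t$. With $W_0=\sum z_je_j$ and $\cN=f-WW'+\delta^{-2}\mathcal R(\delta W)$, equation \eqref{eq:w} is equivalent to
\begin{equation}\label{eq:split}
\sum_j\dot z_j\Pi e_j=\delta^{-1}\Pi LW_0+\Pi\cN,\qquad\dot y=\delta^{-1}Ly+\delta^{-1/2}(I-\Pi)\cN .
\end{equation}

\emph{Step 3: the limit system.} Let $|z|\le2R$ and $\|y\|_X\le1$. Then $W_0=O(1)$ and $W-W_0=O(K\delta^{1/2})$ in $H^1$. Hence
\[
\cN=f-W_0W_0'+O(K\delta^{1/2})=O(1)\qquad\text{in }Y .
\]
These maps are polynomials of degree at most two in $(z,y)$, so the same bounds hold for all their derivatives.

Pair the first equation of \eqref{eq:split} with $e_i^*$, whose norm is $O(\ell^{1/2})$. Since $\delta^{-1}LW_0$ and $\cN$ are bounded in $Y$, \eqref{eq:errors} lets us drop $\Pi$ at the cost of $O(K\delta)$. By Lemma~\ref{lem:coefficients}, the equation becomes $\dot z=F(z)+F_1(z,y)$, with $F_1\to0$ in every $C^j$ norm.

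In the second equation, $B=\delta^{-1}L$ acts on $(I-\Pi)Y$, and $F_2=O(K\delta^{-1/2})$. By \eqref{eq:bounds}, the integral in \eqref{eq:small} is $O(K\delta)$ and the supremum is $O(K^2\delta)$. Since $K^2\delta^{1/2}\to0$, Lemma~\ref{lem:manifold} applies with $r+1$ in place of $r$.

For large $\ell$ we obtain an exponentially attracting invariant $C^{r+1}$ copy of $M$, on which the field is within $\epsilon$ of $Z$ in $C^r$. Returning to the original variables proves the theorem, with $T=\delta^{-1}\Lambda^{-2m}$. The last assertion follows by density.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Kuramoto--Sivashinsky PDE}

We add a force to the main example of \cite{BCZ}:
\begin{equation}\label{eq:KS}
\pa_tv=-\pa_x^4v-\alpha\,\pa_x^2v-\alpha\,v\,\pa_xv+\psi(x),\qquad\pa_xv(t,\pm1)=\pa_x^3v(t,\pm1)=0 .
\end{equation}

\begin{theorem}\label{th:KS}
Let $\alpha>0$. Each of the following occurs in \eqref{eq:KS} for some polynomial $\psi$ with rational coefficients, and for all forces close to it in $L^2$:
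\begin{enumerate}
\item[(a)] a geometric Lorenz attractor;
\item[(b)] an attractor topologically equivalent to any given hyperbolic attractor of a smooth flow on a closed manifold;
\item[(c)] an attracting invariant manifold on which the flow is topologically equivalent to any given Morse--Smale flow on a closed manifold;
\item[(d)] distinct hyperbolic steady states having any given finite list of Morse indices.
\end{enumerate}
The same holds in the subspace of odd functions, with $\psi$ odd.
\end{theorem}

\begin{proof}
Each behavior occurs for a nonempty $C^r$-open set of vector fields on some closed manifold, for some finite $r$. For (a) this follows from \cite{GW}, after extending the field to $S^3$. For (b) and (c) it is structural stability \cite{KH,PS}. For (d), take a field on a sphere of large dimension with the required hyperbolic zeros. Now apply Theorem~\ref{th:main}.

By property (ii), an attractor in $\iota(M)$ is an attractor in $X$. Differentiating (ii) at a steady state in $\iota(M)$ shows that the linearized semigroup decays exponentially on the quotient of $X$ by the tangent space. So hyperbolicity and Morse indices are the same for $\tilde Z$ and for the PDE.

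The odd problem is equivalent to the problem on $(0,1)$ with $v=\pa_x^2v=0$ at $x=0$. After an affine change of variables it has the form \eqref{eq:pde}, with admissible conditions. Odd polynomials are dense in $L^2(0,1)$, which gives the last claim.
\end{proof}

The proof of (a)--(d) applies to every equation covered by Theorem~\ref{th:main}. In particular, with all parameters other than the force fixed, there is no bound on the number of stable steady states or on the dimension of transitive attractors.

\subsection{Sharpness and limits of the result}

The assumption $m\geq2$ is necessary, by \cite{Zel,Mat,FMP}. In our proof it provides both the oscillating tails and the inequality $\gamma<1$. Some assumption on the nonlinearity is also necessary: with $v^2$ in place of $v\pa_xv$, $c_j=0$ and Dirichlet conditions, the equation is a gradient flow for every $m$.

The perturbation of $Z$ cannot be avoided. Steady states solve an ordinary differential equation of order $2m$, so they inject continuously into $\R^{2m}$. The field $Z=0$ on a manifold of dimension greater than $2m$ is therefore never realized exactly.

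Finally, the forces we construct are large, and the attraction is local. Our argument does not describe the rest of the phase space, and it does not apply to the unforced equation.

\appendix

\section{Proof of Lemma~\ref{lem:green}}\label{app:green}

For $\Re\lambda\geq0$ the contour defining $g$ can be moved to the imaginary axis, so
\[
g(\lambda)=\frac1{2\pi}\int_\R\frac{i\xi\,d\xi}{\lambda+i\xi+\xi^{2m}},\qquad g(0)=\frac1{2\pi}\int_\R\frac{d\xi}{1+\xi^{2d}}>0 .
\]
For $s>0$,
\[
\Im g(is)=\frac1{2\pi}\int_0^\infty\xi^{2m+1}\left(\frac1{\xi^{4m}+(\xi+s)^2}-\frac1{\xi^{4m}+(\xi-s)^2}\right)d\xi<0 .
\]
The harmonic function $\Im g$ vanishes on $[0,\infty)$ and at infinity. By the maximum principle, it is negative for $\Re\lambda\geq0$, $\Im\lambda>0$. By conjugation, $g$ is not real at any nonreal point of the half-plane. On $[0,\infty)$, the Cauchy--Riemann equations give $g'\le0$. As $g$ is analytic and nonconstant, it is strictly decreasing there. This proves that $g(\lambda)\neq g(0)$.

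Next, the double integral in the lemma equals $\int_{-\infty}^0G*G$, and
\[
\int_{-\infty}^0G*G=\frac1{2\pi i}\int_{\Re\nu=\omega}\frac{d\nu}{\nu(1+P(\nu))^2}=-g'(0).
\]
Moving the contour to the imaginary axis picks up half of the residue at $0$, so
\[
-g'(0)=\frac12+\frac1\pi\int_\R\frac{\xi^{d-1}\,d\xi}{(1+\xi^{2d})^2}=\frac12+\frac1{2d}=\frac m{2m-1}.
\]

Finally, let $G_e$ and $G_o$ be the even and odd parts of $G$. Their Fourier transforms are $a(\xi)=(1+\xi^{2d})^{-1}$ and $ib(\xi)$, with $b(\xi)=\xi^da(\xi)$. Hence
\[
4\pi^2\int G(-x)G(x)^2dx=4\pi^2\int(G_e^3-G_eG_o^2)=\iint\big(a(\xi)a(\zeta)+b(\xi)b(\zeta)\big)a(\xi+\zeta)\,d\xi\,d\zeta .
\]
Since $d\geq3$, we have $a\geq5/6$ on $[-3/4,3/4]$. The hexagon $|\xi|,|\zeta|,|\xi+\zeta|\le3/4$ has area $27/16$, so the first term contributes at least $125/128$. The second term is negative only where $\xi\zeta<0$, so it contributes at least
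\[
-2\Big(\int_0^\infty b\Big)^2=-2\Big(\frac{\pi}{2d\cos(\pi/2d)}\Big)^2\geq-\frac{2\pi^2}{27}>-\frac34 .
\]
The sum is positive.\qed

\section{Proof of Lemma~\ref{lem:manifold}}\label{app:manifold}

Multiply $F+F_1$ and $F_2$ by a fixed cutoff in $z$, equal to $1$ for $|z|\le R$ and supported in $\{|z|<2R\}$. Let $\mathcal H$ be the set of $C^r$ maps $h:\R^N\to X_\ell$ such that $h,\dots,D^rh$ and the Lipschitz constant of $D^rh$ are bounded by $1/2$. This set is complete for the supremum norm \cite[Section 6.1]{Hen}.

For $h\in\mathcal H$, let $\Phi^h_\tau$ be the flow of $F_h(z)=F(z)+F_1(z,h(z))$. By Gronwall's lemma, there are $C,\beta\geq1$, independent of $\ell$ and $h$, with the following properties. The field $F_h$ is $\beta$-Lipschitz. The derivatives of $\Phi_\tau^h$ of orders $1,\dots,r$ and the Lipschitz constant of the last one are at most $Ce^{\beta|\tau|}$. Moreover, $|\Phi^h_\tau-\Phi^{\tilde h}_\tau|\le Ce^{\beta|\tau|}\|h-\tilde h\|_\infty$. By \eqref{eq:small}, the Lyapunov--Perron map
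\[
(\mathcal Th)(z)=\int_0^\infty e^{\tau B}F_2\big(\Phi^h_{-\tau}z,h(\Phi^h_{-\tau}z)\big)\,d\tau
\]
is therefore a contraction of $\mathcal H$ into itself for large $\ell$. The graph of its fixed point $h$ is invariant, and $F_h\to F$ in $C^r$. By (F1), $F_h$ has an $r$-attracting manifold $\cM_\ell$ close to $\cM$.

To prove attraction, let $(z,y)$ be a solution with $\|y\|_{X_\ell}\le1$ on $[0,\tau]$. Put
\[
\xi(s)=\|y(s)-h(z(s))\|_{X_\ell},\qquad S(\tau)=\sup_{s\le\tau}e^{2\beta s}\xi(s),\qquad\tilde z(s)=\Phi^h_{s-\tau}z(\tau).
\]
For large $\ell$ we have $|\dot z-F_h(z)|\le\xi$. So, for $0\le s\le\tau$,
\[
|z(s)-\tilde z(s)|\le\int_s^\tau e^{\beta(s'-s)}\xi(s')\,ds'\le\min(1,\tau)\,S(\tau)e^{-2\beta s}.
\]
Duhamel's formulas for $y$ and $h(\tilde z)$ give
\begin{align*}
y(\tau)-h(z(\tau))={}&e^{\tau B}\big(y(0)-h(z(0))\big)+e^{\tau B}\big(h(z(0))-h(\tilde z(0))\big)\\
&+\int_0^\tau e^{(\tau-s)B}\big(F_2(z,y)-F_2(\tilde z,h(\tilde z))\big)(s)\,ds .
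\end{align*}
Using \eqref{eq:small} with $2\beta$, we get $e^{2\beta\tau}\xi(\tau)\le C_\ell\,\xi(0)+\frac12S(\tau)$ for large $\ell$. Hence $\xi(\tau)\le2C_\ell\,\xi(0)e^{-2\beta\tau}$. If $\xi(0)$ is small, the bound $\|y\|_{X_\ell}\le1$ then persists for all times, by continuity.

Let $\Delta(\tau)=\dist(z(\tau),\cM_\ell)$. Since the normal bundle of $\cM_\ell$ is contracted, some $\Phi^h_{\tau_0}$ halves the distance to $\cM_\ell$ in a neighborhood of it. As long as $\Delta$ is small, we therefore have
\[
\Delta(\tau+\tau_0)\le\tfrac12\Delta(\tau)+C'_\ell\,\xi(0)e^{-2\beta\tau}.
\]
By induction, if $\Delta(0)+\xi(0)$ is small, the solution never meets the cutoff, and $\Delta+\xi\le C''_\ell e^{-c\tau}(\Delta(0)+\xi(0))$ for some $c>0$. The quantity $\Delta+\xi$ is comparable to the distance from $(z,y)$ to the graph of $h$ over $\cM_\ell$, which concludes the proof.\qed

\begin{thebibliography}{99}

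\bibitem{Agm} S.~Agmon. On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems. \emph{Comm. Pure Appl. Math.}, 15:119--147, 1962.

\bibitem{AK} G.~Arioli and H.~Koch. Computer-assisted methods for the study of stationary solutions in dissipative systems, applied to the Kuramoto--Sivashinski equation. \emph{Arch. Ration. Mech. Anal.}, 197:1033--1051, 2010.

\bibitem{BCZ} M.~Breden, M.~Cadiot, and A.~Zurek. Constructive existence proofs and stability of stationary solutions to parabolic PDEs using Gegenbauer polynomials. arXiv:2603.27198, 2026.

\bibitem{Che} V.~H.~L. Cheng. A direct way to stabilize continuous-time and discrete-time linear time-varying systems. \emph{IEEE Trans. Automat. Control}, 24:641--643, 1979.

\bibitem{DP} E.~N. Dancer and P.~Pol\'a\v cik. Realization of vector fields and dynamics of spatially homogeneous parabolic equations. \emph{Mem. Amer. Math. Soc.}, 140, 1999.

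\bibitem{Fen1} N.~Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.}, 21:193--226, 1971.

\bibitem{Fen2} N.~Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations}, 31:53--98, 1979.

\bibitem{FMP} B.~Fiedler and J.~Mallet-Paret. A Poincar\'e--Bendixson theorem for scalar reaction diffusion equations. \emph{Arch. Ration. Mech. Anal.}, 107:325--345, 1989.

\bibitem{FP} B.~Fiedler and P.~Pol\'a\v cik. Complicated dynamics of scalar reaction diffusion equations with a nonlocal term. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:167--192, 1990.

\bibitem{FR} B.~Fiedler and C.~Rocha. Heteroclinic orbits of semilinear parabolic equations. \emph{J. Differential Equations}, 125:239--281, 1996.

\bibitem{Goo} J.~Goodman. Nonlinear asymptotic stability of viscous shock profiles for conservation laws. \emph{Arch. Ration. Mech. Anal.}, 95:325--344, 1986.

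\bibitem{GW} J.~Guckenheimer and R.~F. Williams. Structural stability of Lorenz attractors. \emph{Publ. Math. IH\'ES}, 50:59--72, 1979.

\bibitem{Hen} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840. Springer, 1981.

\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh, and M.~Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583. Springer, 1977.

\bibitem{KH} A.~Katok and B.~Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.

\bibitem{KL} P.~Kidger and T.~Lyons. Universal approximation with deep narrow networks. In \emph{Conference on Learning Theory}, PMLR 125, 2020.

\bibitem{Mat} H.~Matano. Convergence of solutions of one-dimensional semilinear parabolic equations. \emph{J. Math. Kyoto Univ.}, 18:221--227, 1978.

\bibitem{PS} J.~Palis and S.~Smale. Structural stability theorems. In \emph{Global Analysis}, Proc. Sympos. Pure Math. 14, pages 223--231. AMS, 1970.

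\bibitem{Pol1} P.~Pol\'a\v cik. Complicated dynamics in scalar semilinear parabolic equations in higher space dimension. \emph{J. Differential Equations}, 89:244--271, 1991.

\bibitem{Pol2} P.~Pol\'a\v cik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations}, 119:24--53, 1995.

\bibitem{SS} B.~Sandstede and A.~Scheel. Absolute and convective instabilities of waves on unbounded and large bounded domains. \emph{Phys. D}, 145:233--277, 2000.

\bibitem{Tak} F.~Takens. Detecting strange attractors in turbulence. In \emph{Dynamical Systems and Turbulence}, Lecture Notes in Math. 898, pages 366--381. Springer, 1981.

\bibitem{TdL} F.~Torres de Lizaur. Chaos in the incompressible Euler equation on manifolds of high dimension. \emph{Invent. Math.}, 228:687--715, 2022.

\bibitem{TZ} D.~Turaev and S.~Zelik. Analytical proof of space-time chaos in Ginzburg--Landau equations. \emph{Discrete Contin. Dyn. Syst.}, 28:1713--1751, 2010.

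\bibitem{Vak1} S.~A. Vakulenko. Dissipative systems generating any structurally stable chaos. \emph{Adv. Differential Equations}, 5:1139--1178, 2000.

\bibitem{Vak2} S.~A. Vakulenko. Complex attractors and patterns in reaction-diffusion systems. \emph{J. Dynam. Differential Equations}, 30:175--207, 2018.

\bibitem{VSRG} S.~A. Vakulenko, I.~Sudakow, J.~Reinitz, and D.~Grigoriev. Chaotic waves serve as universal pattern generators. arXiv:2109.01245, 2021.

\bibitem{WZ1} D.~Wilczak and P.~Zgliczy\'nski. A geometric method for infinite-dimensional chaos: symbolic dynamics for the Kuramoto--Sivashinsky PDE on the line. \emph{J. Differential Equations}, 269:8509--8548, 2020.

\bibitem{WZ2} D.~Wilczak and P.~Zgliczy\'nski. Symbolic dynamics for the Kuramoto--Sivashinsky PDE on the line: connecting orbits between periodic orbits. arXiv:2405.17087, 2024.

\bibitem{Zel} T.~I. Zelenyak. Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable. \emph{Differential Equations}, 4:17--22, 1968.

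\bibitem{ZeM} S.~Zelik and A.~Mielke. Multi-pulse evolution and space-time chaos in dissipative systems. \emph{Mem. Amer. Math. Soc.}, 198, 2009.

\bibitem{ZM} P.~Zgliczy\'nski and K.~Mischaikow. Rigorous numerics for partial differential equations: the Kuramoto--Sivashinsky equation. \emph{Found. Comput. Math.}, 1:255--288, 2001.

\end{thebibliography}

\end{document}
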